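# Topological Equivalence to the Uncoupled Limit in Networks of Bistable Units

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the complete dynamics of networks of coupled bistable units. For the cubic Nagumo model with threshold $\eta$, on any finite or infinite network, we prove that the flow is topologically equivalent to the uncoupled flow whenever the total coupling received by each unit is at most some $d<\frac14\min(\eta,1-\eta)^2$. This constant is optimal. Thus the whole phase portrait persists, together with the steady states, and the bounded solutions are classified by the times at which the units switch. The proof rests on a criterion which applies to general one-variable units with nonlinear coupling. We also treat couplings of arbitrary sign and FitzHugh-Nagumo networks with diffusion in both variables.

## 1 Introduction

A system with two stable states is the simplest form of memory. Nerve membranes, chemical reactors and optical cavities all provide examples. When many such units are connected, one would like to know how strong the interaction can be before the network ceases to behave like a collection of independent units.

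For steady states this question is well studied. Keener [2] used a horseshoe construction to produce stationary patterns on a diffusive chain, and he proved that fronts fail to propagate at weak coupling. MacKay and Sepulchre [1] showed that all the stable steady states of an uncoupled network can be continued over a range of coupling which is independent of the size of the network, and they estimated this range (see also [3]). Berglund, Fernandez and Gentz [4] continued all the steady states of a ring of symmetric cubic units over an explicit range. Stehlík [5] obtained exponentially many steady states on finite graphs. Recently Hesoun, Stehlík and Volek [6] described the steady states of the weakly coupled chain by a shift on three symbols.

Less is known about time-dependent solutions. In the conclusion of [1] it was conjectured that the weakly coupled network is topologically equivalent to the uncoupled one. For a fixed finite number of one-variable units this follows from classical structural stability theory [7], which gives no control of the coupling range as the network grows. The closest result to ours is due to Tikhomirov [8]. He proved that an infinite product of one-dimensional bistable diffeomorphisms is structurally stable, under sufficiently small perturbations which may couple all the coordinates. His theorem concerns discrete time, and the admissible size of the perturbation is not explicit.

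In this paper we prove the conjecture for one-variable units, and for the standard model we find the optimal range of coupling. That model is

$$\dot v_n=p(v_n)+\sum_j D_{nj}(v_j-v_n),\qquad p(v)=v(v-\eta)(1-v), \tag{1.1}$$

with $0<\eta<1$ and $D_{nj}\ge0$. No symmetry or locality is required of $D$. We show that (1.1) is topologically equivalent to the uncoupled network, on the whole space of bounded states, if

$$\sup_n\sum_j D_{nj}<\tfrac14\min(\eta,1-\eta)^2 . \tag{1.2}$$

The constant cannot be increased. It is familiar from the stationary problem: on a chain it is the value found in [2,4]. What is new is that no bifurcation of any kind, local or global, occurs before it.

The method is to prescribe an itinerary for each unit and to recover the solution as the fixed point of a contraction. This is a time-dependent version of the coding of orbits near an anti-integrable limit [9]. A normalisation at a cut-off is also used in [8], and state-dependent metrics are standard in contraction analysis [10]. The ingredient which allows us to reach the optimal constant is a weight that changes sign and satisfies a single pointwise inequality.

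The paper proceeds as follows. Section 2 states a general criterion for conjugacy to the uncoupled limit, and section 3 proves it. Section 4 applies it to cubic units and shows that the result is optimal. Section 5 treats networks with two variables per unit. Section 6 concerns the stability of the steady states, and section 7 concludes.

## 2 Conjugacy to the uncoupled limit

The units are indexed by a finite or countable set $\mathbf S$. We denote by $\mathbf R^{\mathbf S}$ the Banach space of bounded states $X=(x_n)$, with norm $|X|=\sup_n|x_n|$. We consider

$$\dot x_n=f(x_n)+K_n(X), \tag{2.1}$$

where $f:\mathbf R\to\mathbf R$ and $K:\mathbf R^{\mathbf S}\to\mathbf R^{\mathbf S}$ are $C^1$. The coupling strength is included in $K$. Two systems are *topologically equivalent* if a homeomorphism maps the orbits of one onto those of the other and preserves their direction. They are *conjugate* if it also preserves time.

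**Definition 2.1** Let $g_1<g_2<g_3<g_4$ be four points, called *gates*. They divide $I=[g_1,g_4]$ into the *zones* $Z_-=(g_1,g_2)$, $Z_0=(g_2,g_3)$ and $Z_+=(g_3,g_4)$. A *gauge* for $f$ consists of

- a function $\omega\in C^1(I)$ which vanishes at the gates, is positive on $Z_\pm$ and is negative on $Z_0$;
- a positive continuous function $\ell$ on an interval $(-\beta,\beta)$,

such that

$$\omega'(x)\,\big(f(x)+b\big)-f'(x)\,\omega(x)\ \ge\ \ell(b)\qquad\text{for }x\in I,\ |b|<\beta . \tag{2.2}$$

At a gate, (2.2) gives $\omega'(f+b)>0$. Hence the zeros of $\omega$ are simple, and $f+b$ has the signs $+,-,+,-$ at the four gates. At a zero of $f+b$, it gives $f'\omega<0$. Hence $f$ has exactly one zero in each zone, stable in $Z_\pm$ and unstable in $Z_0$. We write $Q=I^{\mathbf S}$.

**Definition 2.2** The coupling $K$ is *subordinate* to the gauge if there are constants $L<\infty$, $\rho<\beta$ and $\mu>0$ such that, for all $X\in Q$ and all $n$, we have $\|\mathrm DK(X)\|\le L$, $|K_n(X)|\le\rho$ and

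$$|\mathrm DK_n(X)\,U|\le\ell(K_n(X))-\mu\qquad\text{whenever }|u_j|\le|\omega(x_j)|\text{ for all }j. \tag{2.3}$$

**Theorem 2.3** *Let $K$ be subordinate to a gauge for $f$. Then $Q$ is forward invariant, and there is a homeomorphism $H$ of $Q$ which conjugates the uncoupled semiflow to that of (2.1). Moreover:*

*(i) The components $y_n$ and $H(Y)_n$ lie in the same zone or at the same gate. Both $H$ and $H^{-1}$ are uniformly continuous, with moduli independent of $\mathbf S$.*

*(ii) Prescribe for each unit either a zone in which it remains for all time, or a time $\tau_n$ at which it leaves $Z_0$ through a chosen gate. Exactly one solution $X:\mathbf R\to Q$ behaves in this way, and every solution $\mathbf R\to Q$ is of this kind. In particular, $Q$ contains exactly one steady state for each assignment of zones to the units.*

*(iii) If each $K_n$ is continuous on $Q$ for sitewise convergence, then so is $H$, and every forward orbit in $Q$ converges sitewise to a steady state.*

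The proof is given in section 3. The extra hypothesis in (iii) holds if $\mathbf S$ is finite, or if $K$ is affine and given by a matrix with bounded absolute row sums. We first show that the theorem applies to every bistable unit.

**Corollary 2.4** *Suppose that $f$ has exactly three zeros in a compact interval $I$, all interior, at which $f'$ is successively negative, positive and negative. Suppose that $K$ and $\mathrm DK$ are bounded on $Q$. Then there is $\alpha_0>0$, depending only on $f$, $I$ and these bounds, such that theorem 2.3 applies to the coupling $\alpha K$ for all $|\alpha|<\alpha_0$.*

**Proof.** Take $g_1,g_4$ to be the ends of $I$, and choose $g_2,g_3$ so that they separate the zeros. Near each zero $z$, the function $\phi=-1/(f'(z)f)$ has positive derivative, and it tends to $+\infty$ on the left of $z$ and to $-\infty$ on the right. Extend $\phi$ to a $C^1$ function on $I$ minus the zeros, with $\phi'>0$, which vanishes at the gates.

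Put $\omega=f\phi$. This function is constant near each zero, so it is $C^1$ on $I$, and it has the required signs. The expression $\omega'f-f'\omega$ equals $f^2\phi'$ away from the zeros and equals $1$ at them. It therefore has a minimum $2\ell_0>0$, and (2.2) holds with $\ell\equiv\ell_0$ and $\beta=\ell_0/\max|\omega'|$. The coupling $\alpha K$ is subordinate as soon as

$$|\alpha|\sup_Q|K|<\beta\qquad\text{and}\qquad|\alpha|\,\max|\omega|\,\sup_Q\|\mathrm DK\|<\ell_0 .\qquad□$$

**Remark 2.5** Subordination survives any perturbation of $K$ which is $C^1$-small on $Q$. So a network satisfying the hypotheses of theorem 2.3 is itself structurally stable on $Q$. In particular, the units need not be exactly identical.

## 3 Procedure for construction of the conjugacy

We first study one unit driven by a given input, and then make the inputs self-consistent.

*One driven unit*

Let $\chi:\mathbf R\to I$ be the nearest-point projection. An *input* is a continuous function $b:\mathbf R\to[-\rho,\rho]$. We consider the truncated equation

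$$\dot x=f(\chi(x))+b(t), \tag{3.1}$$

whose solutions exist for all $t\in\mathbf R$. Those with $b=0$ are called *free*. The *itinerary* of a solution is the list of the signs of $x(t)-g_k$, for all $t$ and $k$.

Within a fixed distance of each gate, the velocity has a fixed sign and is bounded away from zero. Outside $I$, the motion is towards $I$ at a speed bounded away from zero. The gates $g_1,g_2$ are crossed only into $Z_-$, and the gates $g_3,g_4$ only into $Z_+$. So there are two kinds of solution:

- those which cross exactly one gate, exactly once;
- those which remain in one zone for all time, at a positive distance from the gates.

The itinerary is determined by the gate and the crossing time in the first case, and by the zone in the second. We measure inputs with the coordinate

$$\Theta(b)=\int_0^b\frac{\mathrm du}{\ell(u)} .$$

**Lemma 3.1** *Let $x$ and $\hat x$ solve (3.1) with inputs $b$ and $\hat b$, and have the same itinerary. Suppose that $|\Theta(\hat b(t))-\Theta(b(t))|\le s$ for all $t$. Then, whenever $x(t)$ lies in a zone, the quantity*

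$$\sigma(t)=\int_{x(t)}^{\hat x(t)}\frac{\mathrm du}{\omega(u)}$$

*satisfies $|\sigma(t)|\le s$.*

**Proof.** Let $\Phi_\sigma$ be the flow of the vector field $\omega$, which preserves each zone. For a point $x$ in a zone and a number $|b|\le\rho$, put $z=\Phi_\sigma(x)$ and

$$B(\sigma)=\omega(z)\,\frac{f(x)+b}{\omega(x)}-f(z).$$

Then $B(0)=b$. By (2.2), as long as $|B|<\beta$,

$$B'(\sigma)=\omega'(z)\big(f(z)+B\big)-f'(z)\,\omega(z)\ge\ell(B).$$

Fix $\rho'\in(\rho,\beta)$. The function $B$ increases while it is below $\rho'$, and once it has reached $\rho'$ it cannot return below. Thus for each $\sigma\ge0$, either $B(\sigma)\ge\rho'$ or $\Theta(B(\sigma))\ge\Theta(b)+\sigma$. Now fix $s'>s$. If $\sigma\ge s'$, $|\hat b|\le\rho$ and $\Theta(\hat b)\le\Theta(b)+s$, it follows that

$$B(\sigma)-\hat b\ \ge\ c:=\min\Big(\rho'-\rho,\ (s'-s)\min_{|u|\le\rho'}\ell(u)\Big)>0 .$$

Consider the time interval during which the two solutions lie in a given zone. There $\hat x=\Phi_\sigma(x)$, and differentiation of $\sigma(t)$ gives $\omega(\hat x)\,\dot\sigma=\hat b-B(\sigma)$, where $B$ is formed with $x(t)$ and $b(t)$. Hence

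$$\omega(\hat x)\,\dot\sigma\le-c\qquad\text{whenever }\sigma\ge s'. \tag{3.2}$$

Suppose that $\sigma(t_0)>s'$. Follow the solutions from $t_0$, backwards in time if the zone is $Z_\pm$ and forwards if it is $Z_0$. By (3.2), $\sigma$ keeps increasing, at a rate at least $c/|\omega(\hat x)|$. There are two cases.

If the solutions stay in the zone indefinitely in this direction, then they never cross a gate. They remain in a compact subset of the zone, so $\sigma$ is bounded. But $\sigma$ grows at least linearly, which is a contradiction.

Otherwise both reach the same gate $g$ at the same time $\tau$, with non-zero speeds. Then $|x-g|$ and $|\hat x-g|$ are both comparable to $|t-\tau|$. Since $g$ is a simple zero of $\omega$, the quantity $\sigma$ remains bounded as $t\to\tau$, whereas $\int\mathrm dt/|\omega(\hat x)|$ diverges. This is again a contradiction.

Therefore $\sigma\le s'$ for every $s'>s$. Exchanging the two solutions gives $\sigma\ge-s$. □

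**Lemma 3.2** *For each input $b$ and each $y\in\mathbf R$, exactly one solution $R(y,b)$ of (3.1) has the itinerary of the free solution starting at $y$. The map $y\mapsto R(y,b)(0)$ is an increasing bijection of $\mathbf R$. This map and its inverse $\xi\mapsto\iota(\xi,b)$ are jointly continuous in their two arguments, for locally uniform convergence of inputs.*

**Proof.** An itinerary which crosses a gate is realised by exactly one solution, since it specifies an initial value problem.

To obtain a solution which remains in $Z_-$, take the solutions with $x(-k)=g_2$, and a subsequence along which their values at $t=0$ converge as $k\to\infty$. The limit solution lies in the closure of $Z_-$ for all time. It cannot touch a gate, because it would cross it. The zone $Z_+$ is treated in the same way, and for $Z_0$ we use $x(k)=g_2$. These three solutions are unique by lemma 3.1 with $s=0$.

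So every itinerary occurs exactly once for each input, including $b=0$. This defines $R$ and the bijection $\iota(\cdot,b)$.

Let $x(t;\xi,b)$ be the solution starting at $\xi$. If $y$ is not one of the three equilibria, its free solution crosses some gate $g$ at some time $\tau$. Free solutions preserve their order, so

$$\operatorname{sgn}\big(\iota(\xi,b)-y\big)=\operatorname{sgn}\big(x(\tau;\xi,b)-g\big).$$

Hence the sets $\{\iota>y\}$ and $\{\iota<y\}$ are open in $(\xi,b)$ for a dense set of $y$, and $\iota$ is continuous. For fixed $b$ it is a continuous bijection which fixes the gates, so it is increasing. Finally, $R(y,b)(0)>\xi$ is equivalent to $y>\iota(\xi,b)$, and likewise for the opposite inequality. So $R(y,b)(0)$ is continuous too. □

*The network*

**Proof of theorem 2.3.** We work with the truncated network

$$\dot x_n=f(\chi(x_n))+K_n(\chi(X)), \tag{3.3}$$

where $\chi$ acts on each component. It is globally Lipschitz on $\mathbf R^{\mathbf S}$. It leaves $Q$ forward invariant and agrees there with (2.1).

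Put $C=\max_I|f|+\rho$. Let $\mathcal X$ be the set of families $X(\cdot)=(x_n(\cdot))$ of $C$-Lipschitz functions $\mathbf R\to I$. Let $\mathcal B$ be the set of $LC$-Lipschitz inputs, which is compact for locally uniform convergence. With $\tilde\omega=|\omega|+\mu/(2L+1)$, we give $\mathcal X$ the metric

$$\operatorname{dist}(X,\hat X)=\sup_{n,t}\left|\int_{x_n(t)}^{\hat x_n(t)}\frac{\mathrm du}{\tilde\omega(u)}\right| .$$

It is equivalent to the uniform metric, so $\mathcal X$ is complete. For families of functions we also use the weaker norm $\|X\|_*=\sup_{n,t}e^{-|t|}|x_n(t)|$.

Each $X\in\mathcal X$ generates inputs $b_n(t)=K_n(X(t))$ belonging to $\mathcal B$. The map from $X$ to $(b_n)$ has three properties:

(a) it commutes with time shifts;

(b) it is uniformly continuous for $\|\cdot\|_*$;

(c) for some $\theta<1$, $\ |\Theta(\hat b_n(t))-\Theta(b_n(t))|\le\theta\operatorname{dist}(X,\hat X)$ for all $n$ and $t$.

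The first two are immediate. For (c), suppose that $|u_j|\le\tilde\omega(x_j)$ for all $j$. Split $U$ into a part bounded by $|\omega(x_j)|$ and a part of norm at most $\mu/(2L+1)$. Then (2.3) gives

$$|\mathrm DK_n\,U|\le\ell(K_n)-\frac\mu2\le\theta\,\ell(K_n),\qquad\theta=1-\frac{\mu}{2\max_{|b|\le\rho}\ell(b)} . \tag{3.4}$$

Join $X(t)$ to $\hat X(t)$ by the path with $\mathrm dx_j/\mathrm d\lambda=s_j\,\tilde\omega(x_j)$, $0\le\lambda\le1$, where the $s_j$ are constants with $|s_j|\le\operatorname{dist}(X,\hat X)$. This is a $C^1$ path in $Q$, since $\tilde\omega$ is Lipschitz. Integration of (3.4) along it proves (c).

*The fixed point.* For $Y\in\mathbf R^{\mathbf S}$ define $\Gamma_Y:\mathcal X\to\mathcal X$ by

$$\Gamma_Y(X)_n=\chi\circ R(y_n,b_n).$$

The solutions $R(y_n,b_n)$ and $R(y_n,\hat b_n)$ have the same itinerary. When they are not in a zone, their projections by $\chi$ coincide. When they are, we apply (c), lemma 3.1 and the inequality $\tilde\omega\ge|\omega|$. Thus $\Gamma_Y$ is a contraction with ratio $\theta$.

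Let $X^Y$ be its fixed point, let $b_n$ be the inputs it generates, and set

$$H(Y)_n=R(y_n,b_n)(0).$$

This state is bounded, by lemma 3.2 and the compactness of $\mathcal B$. The functions $R(y_n,b_n)$ form a solution of (3.3) which starts at $H(Y)$. Conversely, the projection by $\chi$ of any solution of (3.3) is a fixed point of $\Gamma_Y$, where $y_n=\iota(x_n(0),b_n)$, and this $Y$ is bounded for the same reason.

So $H$ is a bijection of $\mathbf R^{\mathbf S}$. It pairs each free solution of the network with the unique solution of (3.3) having the same itineraries. A time shift of a solution shifts its itineraries, so $H$ conjugates the two flows.

*Continuity.* Fix $r>0$. The map $(y,b)\mapsto\chi\circ R(y,b)$ is uniformly continuous for $\|\cdot\|_*$ on the compact set $[-r,r]\times\mathcal B$. Together with (b), this shows that $\Gamma_Y(X)$ is uniformly continuous in $(Y,X)$ for $|Y|\le r$, with the norm $\|\cdot\|_*$ on $\mathcal X$.

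Hence each iterate $\Gamma_Y^k(X^0)$ of a fixed $X^0\in\mathcal X$ is uniformly continuous in $Y$. The iterates converge to $X^Y$ at the rate $\theta^k$, uniformly in $Y$. So $X^Y$ and $H(Y)$ are uniformly continuous for $|Y|\le r$.

For the inverse, Gronwall's inequality shows that the inputs generated by a solution of (3.3) depend uniformly continuously, in $\|\cdot\|_*$, on its initial state. Also $\iota$ is uniformly continuous on $[-r,r]\times\mathcal B$. Thus $H$ is a homeomorphism of $\mathbf R^{\mathbf S}$, and none of these moduli depends on $\mathbf S$.

*Conclusion.* Since $H$ preserves itineraries, it maps $Q$ onto itself, and (i) holds. The solutions which remain in $Q$ for all time are those in which no unit crosses $g_1$ or $g_4$. This gives (ii), because a solution in which no unit crosses any gate is invariant under time shifts, by uniqueness.

Under the hypothesis of (iii), the iterates $\Gamma^k_Y(X^0)$ are sitewise continuous in $Y$, since pointwise convergence in $\mathcal B$ is locally uniform. Their uniform limit is therefore sitewise continuous, and so is $H$. Every uncoupled orbit in $Q$ converges sitewise to a steady state, and (iii) follows. □

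## 4 One variable systems with cubic nonlinearity

The gauge used in corollary 2.4 is far from optimal. For cubic units there is a gauge which admits every input level at which the unit is still bistable. We take the normal form

$$f(x)=3x-4x^3 .$$

The equation $f(x)+b=0$ has three distinct real roots exactly when $|b|<1$, and these roots lie in $(-1,1)$.

**Lemma 4.1** *The gates $-1,-\frac12,\frac12,1$, the value $\beta=1$ and the functions*

$$\omega(x)=\begin{cases}x^2-\frac14,&|x|\le\frac12,\\[2pt](2|x|-1)(1-|x|),&\frac12\le|x|\le1,\end{cases}\qquad\qquad\ell(b)=\frac{1-b^4}{4}$$

*form a gauge for $f$. Moreover $|\omega|\le\ell$ on $[-1,1]$.*

**Proof.** The function $\omega$ is $C^1$ and has the required signs. By the symmetry $(x,b)\mapsto(-x,-b)$ we may take $x\ge0$. Put $q=\omega'(x)$, so that $|q|\le1$.

For $x\le\frac12$ we have $q=2x$ and

$$\omega'f-f'\omega=\tfrac34+4x^4=\tfrac12(1+q^2)+\tfrac14(1-q^2)^2 .$$

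For $x\ge\frac12$ we have $q=3-4x$ and $9-q^2=8x(3-2x)$, so

$$\omega'f-f'\omega=3-2x^2(3-2x)^2=\tfrac12(1+q^2)-\tfrac1{32}(1-q^2)^2 .$$

In both cases, therefore,

$$\omega'(f+b)-f'\omega-\ell(b)\ \ge\ \tfrac12(q+b)^2+\tfrac14(1-b^2)^2-\tfrac1{32}(1-q^2)^2 .$$

Now $0\le1-q^2\le(1-b^2)+2|q+b|$, and hence $(1-q^2)^2\le2(1-b^2)^2+8(q+b)^2$. So the right-hand side is non-negative, which proves (2.2).

Finally, $\frac14-x^2\le\ell(x)$ for $x\le\frac12$. For $\frac12\le x\le 1$ we have $\ell(x)-\omega(x)=\frac14(1-x)^2(5-2x-x^2)\ge0$. □

**Theorem 4.2** *Consider the network*

$$\dot x_n=3x_n-4x_n^3+h_n+\sum_jJ_{nj}x_j, \tag{4.1}$$

*with real coefficients of arbitrary sign. Suppose that*

$$\rho:=\sup_n\Big(|h_n|+\sum_j|J_{nj}|\Big)<1 .$$

*Then all the conclusions of theorem 2.3 hold on $Q=[-1,1]^{\mathbf S}$. Every orbit enters $Q$, and $H$ extends to a topological equivalence, on the whole of $\mathbf R^{\mathbf S}$, with the network $\dot y_n=3y_n-4y_n^3$.*

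**Proof.** For $X\in Q$, the number $K_n(X)=h_n+\sum_jJ_{nj}x_j$ is a convex combination of

- the points $\operatorname{sgn}(J_{nj})\,x_j$, with weights $|J_{nj}|$;
- the point $\operatorname{sgn}h_n$, with weight $|h_n|$;
- the point $0$, with weight at least $1-\rho$.

The function $\ell$ is even and concave, with $\ell(\pm1)=0$ and $\ell(0)=\frac14$. By Jensen's inequality and lemma 4.1,

$$\ell(K_n(X))\ \ge\ \sum_j|J_{nj}|\,|\omega(x_j)|+\frac{1-\rho}{4}. \tag{4.2}$$

So $K$ is subordinate, with $\mu=(1-\rho)/4$.

It remains to extend $H$. Let $r(t)=|X(t)|$. For small $\tau>0$ the map $x\mapsto x+\tau f(x)$ is odd and increasing on $[-r,r]$. Hence, whenever $r\ge1$, the upper right derivative of $r$ satisfies

$$\mathrm D^+r\le f(r)+\rho r\le-(1-\rho)\,r .$$

So an orbit through a point with $|X|\ge1$ has strictly decreasing norm until it has entered the interior of $Q$. In backward time its norm is unbounded: either it grows exponentially, or the solution ceases to exist, which also requires unboundedness. The orbit therefore meets each sphere $|X|=r\ge1$ exactly once.

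By strict monotonicity and the continuity of the flow, the meeting time depends continuously on the initial point and on $r$. If $\pi(X)$ denotes the point of the orbit on the unit sphere $\partial Q$, then $X\mapsto(\pi(X),|X|)$ is a homeomorphism of $\{|X|\ge1\}$ onto $\partial Q\times[1,\infty)$. The same is true for the uncoupled network.

The homeomorphism of $\mathbf R^{\mathbf S}$ built in section 3 preserves $Q$, so it preserves $\partial Q$. We keep it on $Q$, and outside $Q$ we replace it by $(\pi,r)\mapsto(H(\pi),r)$ in these coordinates. The result is a homeomorphism which maps orbits onto orbits and preserves their direction. □

**Remark 4.3** The same gauge gives an explicit bound for nonlinear coupling. Since $|\omega|\le\frac14$, theorem 2.3 applies on $[-1,1]^{\mathbf S}$ whenever $\sup_Q\|\mathrm DK\|+\sup_Q|K|^4<1$.

*The Nagumo model*

We now return to (1.1). The substitution $v\mapsto1-v$ exchanges $\eta$ and $1-\eta$, so we assume $0<\eta\le\frac12$. Let $d$ be an upper bound for the sums $\sum_jD_{nj}$, and put

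$$m=\frac{1+\eta}{3},\qquad a=\frac23\sqrt{1-\eta+\eta^2-3d}\,. \tag{4.3}$$

**Theorem 4.4** *If $d<\eta^2/4$, the network (1.1) is topologically equivalent on $\mathbf R^{\mathbf S}$ to the uncoupled network $\dot v_n=p(v_n)$. The equivalence is a conjugacy on the forward invariant cube $[m-a,m+a]^{\mathbf S}$. This cube is entered by every orbit and contains $[0,1]^{\mathbf S}$ in its interior. Statements (i)-(iii) of theorem 2.3 hold there, with gates $m\pm a/2$ and $m\pm a$.*

*For every $d\ge\eta^2/4$ there is a network of two units, with $\sum_jD_{nj}\le d$, which is not equivalent to the uncoupled one.*

**Proof.** The diagonal entries of $D$ do not affect (1.1), so we may increase them until $\sum_jD_{nj}=d$ for every $n$. The uncoupled network is then the case $D=d\,\mathrm{Id}$.

With $v=m+ax$ we have the identity

$$\frac4{a^3}\,p(v)=f(x)+h+Jx,\qquad h=\frac{4p(m)}{a^3},\quad J=\frac{4d}{a^2}. \tag{4.4}$$

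In the time variable $a^2t/4$, eq. (1.1) becomes (4.1) with $h_n=h$ and $J_{nj}=4D_{nj}/a^2$. We must show that $|h|+J<1$.

Since $d<\eta^2/4\le(1-\eta)^2/4$, each of the two cubics

$$p(v)-dv=v\,\big[(v-\eta)(1-v)-d\big],\qquad p(v)+d(1-v)=(1-v)(v^2-\eta v+d)$$

has three distinct real roots. By (4.4), each is a multiple of $f(x)+b$ for some constant $b$, so its roots satisfy $|x|<1$. These roots include $v=0$ and $v=1$. Hence $m-a<0$ and $m+a>1$, and so $p(m+a)<0<p(m-a)$. By (4.4) at $x=\pm1$, this says that $h+J<1$ and $h-J>-1$, as required.

Theorem 4.2 now applies both to the given network and to the uncoupled one, with the same change of variables. We compose one equivalence with the inverse of the other.

For the last statement, take $D_{21}=d$ and all other entries zero. Then $v_1\in\{0,\eta,1\}$ in a steady state. When $v_1=1$, the second unit satisfies $(1-v_2)(v_2^2-\eta v_2+d)=0$, which has at most two distinct real roots. So there are at most eight steady states, instead of nine. □

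**Remark 4.5** For a lattice with $N$ neighbours per site and coupling $\alpha$ per link, the estimate of [1] continues the stable steady states for $N\alpha<c(\eta-c)(1-c)$, where $c$ is the critical point of $p$ in $(0,\eta)$. This bound is always smaller than $\eta^2/4$. For $\eta=\frac12$ it is $\sqrt3/36\approx0.048$, whereas theorem 4.4 gives the whole phase portrait up to $0.0625$.

The example of two units shows that the constant is optimal over all networks. It is also close to optimal for each individual graph.

**Proposition 4.6** *Let $D$ be $\alpha$ times the adjacency matrix of a finite simple graph with maximal degree $N\ge2$. Let $\alpha_c$ be the infimum of those $\alpha>0$ for which (1.1) is not equivalent to the uncoupled network. Then*

$$\frac{\eta^2}{4N}\ \le\ \alpha_c\ \le\ \frac{\eta^2}{4N-2\kappa},\qquad\kappa=\frac{\eta^2}{(1-\eta)^2}\le1 .$$

**Proof.** The lower bound is theorem 4.4. Put $e=\kappa/(2N)\le\frac14$, so that the upper bound is

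$$\alpha_1=\frac{\eta^2}{4N(1-e)}=\frac{(1-\eta)^2\,e}{2(1-e)} .$$

Suppose that equivalence holds for all $\alpha\le\alpha_1$. Then there are $3^{|\mathbf S|}$ distinct real steady states for each such $\alpha$. The steady state equations have leading terms $-v_n^3$, so by Bézout's theorem they have exactly $3^{|\mathbf S|}$ complex solutions, counted with multiplicity. All the steady states are therefore non-degenerate. They lie in $[0,1]^{\mathbf S}$, as one sees from the largest and smallest components. By the implicit function theorem, each steady state at $\alpha=0$ continues over $[0,\alpha_1]$.

Let $o$ be a site of degree $N$. Follow the branch which starts from $v_o=0$ and $v_j=1$ for $j\ne o$, and put $v_*=1-(1-\eta)e$.

Suppose that $\min_{j\ne o}v_j=v_*$ somewhere on the branch. At a minimising site, only the neighbour $o$ can be lower, so $p(v_*)\le\alpha v_*$. This means that $\alpha\ge(1-\eta)^2e(1-e)$, which exceeds $\alpha_1$ because $(1-e)^2>\frac12$. Hence $v_j>v_*$ for $j\neq o$ along the whole branch.

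For $\alpha>0$ the equation at $o$ then gives

$$v_o(\eta-v_o)(1-v_o)>N\alpha\,(v_*-v_o).$$

Since $v_*>\eta$, this excludes $v_o=\eta$. So $v_o<\eta$ by continuity, and hence $v_*-v_o\ge(1-e)(1-v_o)$. We deduce that $\eta^2/4\ge v_o(\eta-v_o)>N\alpha(1-e)$, which is false at $\alpha=\alpha_1$. □

For instance, if $\eta=0.1$ the two bounds differ by less than $0.4\%$, on every such graph.

**Example 4.7** Consider the chain $\mathbf S=\mathbf Z$, with nearest-neighbour coupling $\alpha<\eta^2/8$. We can list all the bounded travelling waves $v_n(t)=\varphi(n-ct)$ with $c\ne0$.

Such a solution remains in the cube of theorem 4.4, since all other orbits are unbounded in backward time. The itinerary of unit $n$ is that of unit $0$, delayed by $n/c$. Conversely, by the uniqueness in theorem 2.3(ii), any such family of itineraries defines a travelling wave. If no gate is crossed, the solution is one of the three uniform steady states.

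Hence for every speed $c\neq0$ there are exactly two non-constant bounded waves, up to translation. By the sitewise continuity of $H$, one carries each unit from $\eta$ to $0$, and the other carries it from $\eta$ to $1$. This makes precise the expectation in [1] that the only waves at weak coupling are those involving the unstable state.

## 5 Diffusive networks with two-variable units

The construction of section 3 does not require the inputs to depend only on the present state. This allows us to treat the FitzHugh-Nagumo network

$$\begin{aligned}\dot v_n&=p(v_n)-w_n+\sum_jD_{nj}(v_j-v_n),\\ \dot w_n&=\epsilon\,(v_n-\gamma w_n)+\delta\sum_jD_{nj}(w_j-w_n),\end{aligned} \tag{5.1}$$

with $\epsilon,\gamma>0$ and $\delta\ge0$. We keep the notation (4.3), with $3d<1-\eta+\eta^2$. Let $\mathcal A$ be the set of states whose orbits exist and are bounded for all $t\in\mathbf R$.

**Theorem 5.1** *Suppose that*

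$$\Big|p(m)-\frac m\gamma\Big|+a\Big(d+\frac1\gamma\Big)<\frac{a^3}{4}. \tag{5.2}$$

*Then, for all $\epsilon>0$ and $\delta\ge0$, the flow of (5.1) on $\mathcal A$ is conjugate to the corresponding flow of the uncoupled network. The solutions in $\mathcal A$ are classified by the itineraries of the variables $v_n$, as in theorem 2.3(ii).*

**Proof.** As before we arrange that $\sum_jD_{nj}=d$. The matrices $e^{s\delta(D-d)}$, $s\ge0$, are non-negative with row sums $1$. For a bounded continuous $V(\cdot)$, the second equation of (5.1) has exactly one solution which is bounded on $\mathbf R$, namely

$$W(t)=\epsilon\int_0^\infty e^{-\epsilon\gamma s}\,e^{s\delta(D-d)}\,V(t-s)\,\mathrm ds . \tag{5.3}$$

Thus $\gamma w_n(t)$ is an average of past values $v_j(t-s)$. Substitute (5.3) into the first equation, put $v=m+ax$ and rescale time by $a^2/4$. We obtain $\dot x_n=f(x_n)+b_n(t)$, where

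$$b_n(t)=h'+\int x_j(t-s)\,\mathrm d\nu_n(j,s),\qquad h'=\frac4{a^3}\Big(p(m)-\frac m\gamma\Big).$$

Here $\nu_n$ is a signed measure on $\mathbf S\times[0,\infty)$. Its total variation is at most $4(d+1/\gamma)/a^2$, and it decays exponentially in $s$, uniformly in $n$. By (5.2), the sum of $|h'|$ and this total variation is at most some $\rho<1$.

Every bounded solution satisfies $r:=\sup_{n,t}|x_n(t)|\le1$. Indeed, if $r>1$ then $|b_n|\le\rho r$ and $f(r)+\rho r<0$. So a component close to $\pm r$ would exceed $r$ in modulus at an earlier time.

The map $X\mapsto(b_n)$ takes $\mathcal X$ into $\mathcal B^{\mathbf S}$, with $L=1$. It has property (a), and it has property (b) because of the exponential decay of $\nu_n$. Jensen's inequality, applied as in (4.2), gives

$$\ell(b_n(t))\ge\int|\omega(x_j(t-s))|\,\mathrm d|\nu_n|(j,s)+\frac{1-\rho}4 .$$

Property (c) follows as in section 3, by interpolating at each site and each time.

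So $\Gamma_Y$ is again a contraction. The free solutions which never cross $\pm1$ are those with $|y|\le\sqrt3/2$. Hence the bounded solutions of (5.1) correspond bijectively to the points $Y\in[-\sqrt3/2,\sqrt3/2]^{\mathbf S}$, and this correspondence commutes with time shifts.

As in section 3, $X^Y$ depends continuously on $Y$ in $\|\cdot\|_*$. By (5.3), so does the state $(V(0),W(0))$. Conversely, $\mathcal A$ is bounded and invariant, so Gronwall's inequality shows that the inputs depend continuously on this state, and hence so does $Y$.

The flow on $\mathcal A$ is therefore conjugate, after the rescaling of time, to $\dot y_n=f(y_n)$ on $[-\sqrt3/2,\sqrt3/2]^{\mathbf S}$. The same is true for $D=d\,\mathrm{Id}$, which is the uncoupled network. □

**Remark 5.2** If $d<\eta^2/4$, the proof of theorem 4.4 shows that $a^3/4-|p(m)|-ad>0$. Then (5.2) holds for all

$$\gamma>\frac{m+a}{a^3/4-|p(m)|-ad}\,,$$

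whatever the values of $\epsilon$ and $\delta$. By contrast, the estimate of [1] for the steady states contains the factor $\epsilon\gamma/(\delta+\epsilon\gamma)$, so it degenerates as $\delta/\epsilon\to\infty$. We do not claim that (5.2) is optimal at finite $\gamma$.

## 6 Stability of the steady states

It was pointed out in [1] that a continued steady state might lose stability through a Hopf bifurcation. A topological conjugacy does not by itself give spectral information, but the gauge does.

**Proposition 6.1** *Under the hypotheses of theorem 2.3, the linearisation at any steady state $X\in Q$ has no spectrum on the imaginary axis. The dimension of its unstable subspace, finite or infinite, is the number of units in $Z_0$. In particular, $X$ is linearly stable if no unit lies in $Z_0$.*

**Proof.** The linearisation is $\Lambda+\mathrm DK$, where $\Lambda$ is diagonal with entries $f'(x_n)$. Since $f(x_n)+K_n(X)=0$, inequality (2.2) gives

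$$-f'(x_n)\,\omega(x_n)\ge\ell(K_n(X))\ge\mu .$$

So $|f'(x_n)|$ and $|\omega(x_n)|$ are bounded away from zero, and $\sup_n|u_n|/|\omega(x_n)|$ is an equivalent norm. Inequality (2.3) extends to complex $U$, by multiplying by a phase and taking real parts. For imaginary $\lambda$ we have $|\lambda-f'(x_n)|\ge|f'(x_n)|$, so in this norm

$$\|(\lambda-\Lambda)^{-1}\mathrm DK\|\le\sup_n\frac{\ell(K_n)-\mu}{\ell(K_n)}<1 .$$

Hence $\Lambda+s\,\mathrm DK$ has no imaginary spectrum for any $s\in[0,1]$. Its spectral projection for the right half plane depends continuously on $s$, so the dimension of its range is constant. At $s=0$ this range consists of the vectors supported on the units in $Z_0$. □

For the Nagumo model with $d<\eta^2/4$, the same gates serve for all the couplings $sD$, $0\le s\le1$. By proposition 6.1, the implicit function theorem and the uniqueness in theorem 2.3(ii), the steady states form smooth branches in $s$. The stable ones are the continuations constructed in [1], and they remain stable throughout the range (1.2).

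## 7 Conclusion

We have shown that the persistence of steady states from the uncoupled limit extends to the whole dynamics. For arbitrary one-variable bistable units, conjugacy holds on a cube containing the steady states, over a range of coupling which is independent of the size of the network. For the Nagumo model, equivalence holds on the whole state space, up to the optimal constant (1.2). In this range each bounded solution is determined by a list of switching times and final states, and every such list occurs. Every orbit converges sitewise to a steady state, even when the coupling is not symmetric and there is no gradient structure.

Two questions remain open. First, proposition 4.6 locates the critical coupling of an individual graph only within a factor $(1-\kappa/2N)^{-1}$, and it would be interesting to know whether the first bifurcation on a given graph can ever be a global one. Second, among units with several variables we have treated only the FitzHugh-Nagumo model. The hypotheses of [1] for general units are local, so a global result for them will need further assumptions on the dynamics of a single unit, together with a higher-dimensional analogue of (2.2).

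## References

[1] R.S. MacKay and J.-A. Sepulchre, Multistability in networks of weakly coupled bistable units, Physica D 82 (1995) 243-254; arXiv:patt-sol/9501003.

[2] J.P. Keener, Propagation and its failure in coupled systems of discrete excitable cells, SIAM J. Appl. Math. 47 (1987) 556-572.

[3] R.S. MacKay, Dynamics of networks: features which persist from the uncoupled limit, in: Stochastic and Spatial Structures of Dynamical Systems, eds. S.J. van Strien and S.M. Verduyn Lunel (North-Holland, 1996).

[4] N. Berglund, B. Fernandez and B. Gentz, Metastability in interacting nonlinear stochastic differential equations I: from weak coupling to synchronization, Nonlinearity 20 (2007) 2551-2581.

[5] P. Stehlík, Exponential number of stationary solutions for Nagumo equations on graphs, J. Math. Anal. Appl. 455 (2017) 1749-1764.

[6] J. Hesoun, P. Stehlík and J. Volek, Characterization of spatial topological chaos for bistable lattice equation, arXiv:2609.25868 (2026).

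[7] J. Palis and S. Smale, Structural stability theorems, Proc. Symp. Pure Math. 14 (1970) 223-231.

[8] S. Tikhomirov, Discontinuous generalized hyperbolicity and structural stability, arXiv:2610.04179 (2026).

[9] S. Aubry and G. Abramovici, Chaotic trajectories in the standard map: the concept of anti-integrability, Physica D 43 (1990) 199-219.

[10] W. Lohmiller and J.-J.E. Slotine, On contraction analysis for non-linear systems, Automatica 34 (1998) 683-696.
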